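\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,enumitem,cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of threshold scattering]{A direct proof of threshold scattering for the 4$d$ mass-energy double critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardila, Ma, Murphy and Zheng proved that $H^1(\R^4)$ solutions of
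\[
(i\partial_t+\Delta)u=-|u|^2u+|u|u
\]
scatter if they have the energy of the cubic ground state $W$ and less kinetic energy than $W$. We give a short proof, which covers all lower energies as well. It rests on an a priori interaction Morawetz inequality that holds up to and including the threshold. Scattering then follows by perturbation from Dodson's theorems for the two pure powers, with no further concentration-compactness argument, no modulation analysis, and no classification of threshold solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial-value problem
\begin{equation}\label{NLS}\tag{DCNLS}
\begin{cases}
(i\partial_t+\Delta)u=-|u|^2u+|u|u,\\
u|_{t=0}=u_0\in H^1(\R^4),
\end{cases}
\end{equation}
whose flow preserves the \emph{mass} $\|u\|_{L^2}^2$ and the \emph{energy}
\[
E(u)=\int_{\R^4}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac13|u|^3\,dx.
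\]
The quadratic term is defocusing and mass-critical. Without it one has the focusing energy-critical equation
\begin{equation}\label{cubic}\tag{NLS}
(i\partial_t+\Delta)u=-|u|^2u,
\end{equation}
which conserves $E^c(u)=\int\frac12|\nabla u|^2-\frac14|u|^4\,dx$ and has the \emph{ground state} $W(x)=(1+|x|^2/8)^{-1}$ as a static solution. We write
\[
K:=\|\nabla W\|_{L^2}^2=\|W\|_{L^4}^4,\qtq{so that}E^c(W)=\tfrac14K.
\]

Tao, Vi\c{s}an and Zhang \cite{TVZ} treated the double critical equation with two defocusing terms, by combining an a priori interaction Morawetz estimate with spacetime bounds for each pure power. When the energy-critical term is focusing, the ground state sets the scattering threshold, and the usual approach is concentration-compactness; see \cite{MXZ,AMZ} for a radial problem in three dimensions. For \eqref{NLS}, scattering below the threshold is due to Cheng, Miao and Zhao \cite{CMZ} for radial data and to Luo \cite{Luo} in general. Scattering at the threshold is the main theorem of Ardila, Ma, Murphy and Zheng \cite[Theorem~1.2]{AMMZ}. We give one proof of both results.

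\begin{theorem}[Scattering at and below the threshold]\label{main}
Suppose that $u_0\in H^1(\R^4)$ satisfies
\begin{equation}\label{hyp}
E(u_0)\le E^c(W)\qtq{and}\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}.
\end{equation}
Then the maximal-lifespan solution $u$ of \eqref{NLS} is global and belongs to $L^6_{t,x}\cap L^3_{t,x}(\R\times\R^4)$. Moreover, there are $u_\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
\end{theorem}

The proof in \cite{AMMZ} first shows that a non-scattering solution is compact modulo symmetries, using the sub-threshold theorem and the double track profile decomposition of \cite{Luo}. It then combines the classification of threshold solutions of \eqref{cubic} from \cite{MMMZ}, a localized interaction Morawetz estimate, and a minimization of the mass to find a solution that stays near the orbit of $W$. Modulation analysis and a virial estimate exclude this solution.

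We use none of the results of \cite{AMMZ,Luo,MMMZ}. Apart from standard inequalities and the local theory, we need only Dodson's theorems \cite{D1,D2} on the two pure powers, the second strictly below the threshold. Both are also inputs to \cite{Luo,AMMZ}.

\subsection{Strategy of the proof, part I}
We show that under \eqref{hyp} the equation has a monotone interaction Morawetz functional in the sense of \cite{CKSTT}, as a defocusing equation does. We can then return to the plan of \cite{TVZ} and compare $u$ with the pure power flows.

The monotonicity comes from dilating a function in some directions only and then applying the sharp Sobolev inequality. This idea appears in the work of Su and Zhao \cite{SZ} on the $3d$ energy-critical NLS below the ground state. Chen and Wang \cite[Section~3.1]{CW} adapted it to the threshold energy. These are the closest precedents for our argument. They use constant dilations and freeze the coefficients of the Morawetz form, which gives positivity near a compact set whose kinetic energy stays away from that of $W$. Here the dilation varies with the radius. Since rotationally symmetric metrics are conformally flat, the sharp constant is retained, and we need neither compactness nor a uniform gap.

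From the Morawetz inequality we extract an $L^2_tL^1_x$ bound for the cubic term where $|u|$ is not small. This norm of the nonlinearity is also central in \cite{D2,SZ,CW}, and our use of it to control low frequencies in $L^2$ is as in \cite{CW}. It implies that $u$ scatters in $L^2$. By conservation of mass the outgoing wave is nonzero, so it carries away a positive amount of energy. What remains lies strictly below the threshold for \eqref{cubic}.

\subsection{Strategy of the proof, part II}
We now state the four steps precisely.

\begin{definition}[Trapping region]
We set
\[
\delta(f):=1-K^{-1}\|f\|_{L^4}^4\qtq{and}\A:=\{f\in H^1(\R^4):E(f)\le\tfrac14K,\ \delta(f)>0\}.
\]
\end{definition}

For a weight $a$ and a function $f\ge0$, the two parts of the Morawetz form are
\[
Q_a[f]:=\int 4\,\nabla f\cdot(D^2a)\nabla f-(\Delta^2a)f^2\,dx,\qquad
V_a[f]:=\int\Delta a\,\bigl(f^4-\tfrac23f^3\bigr)\,dx.
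\]
Our weight is
\begin{equation}\label{weight}
a(x):=\int_0^La_R(x)R^{-\gamma}\,dR,\qquad a_R(x):=\sqrt{R^2+|x|^2},\qquad\gamma:=0.52.
\end{equation}
Its gradient is bounded, and its Hessian has size $|x|^{-\gamma}$ near the origin.

\begin{proposition}[Positivity of the Morawetz form]\label{P1}
There are absolute constants $L\ge1$ and $c>0$ such that
\[
V_a[f]\le(1-c\,\delta(f))\,Q_a[f]
\]
for every nonnegative $f\in\A$ with
\begin{equation}\label{finite}
\int|x|^{-\gamma}\bigl(|\nabla f|^2+|x|^{-2}f^2\bigr)\,dx<\infty.
\end{equation}
\end{proposition}

From now on, $u$ is a nonzero solution of \eqref{NLS} obeying \eqref{hyp}, and $[0,T_+)$ is its forward lifespan.

\begin{proposition}[Control of large amplitudes]\label{P2}
For all $\lambda\ge\lambda_0>0$,
\[
\bigl\||u|^3\one_{\{|u|>\lambda\}}\bigr\|_{L^2_tL^1_x([0,T_+)\times\R^4)}\lesssim_{\lambda_0}\lambda^{-1/100}.
\]
\end{proposition}

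The following heuristic explains the value of $\gamma$. If $u$ resembles a ground state of width $N^{-1}$, then $\|u\|_{L^3}^3\sim N^{-1}$, and the energy constraint forces $\delta(u)\gtrsim N^{-1/2}$. The Morawetz inequality controls the time integral of $\delta(u)N^{\gamma-2}$, while Proposition~\ref{P2} asks for slightly more than that of $N^{-2}$. So we need $\gamma>\frac12$. The proof of Proposition~\ref{P1} allows $\gamma^2<0.28$.

\begin{proposition}[Scattering in $L^2$]\label{P3}
We have $u\in L^4_tL^{8/3}_x([0,T_+)\times\R^4)$, and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to T_+$.
\end{proposition}

\begin{proposition}[Scattering in $H^1$]\label{P4}
We have $T_+=\infty$ and $u\in L^6_{t,x}\cap L^3_{t,x}([0,\infty)\times\R^4)$, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{proposition}

Theorem~\ref{main} is Proposition~\ref{P4} applied to $u(t)$ and to $\overline{u(-t)}$.

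\subsection{Organization of the paper}
Section~\ref{S:pre} contains the variational estimates, the Morawetz identity, and the results that we quote. Propositions~\ref{P1}--\ref{P4} are proved, in order, in Sections~\ref{S:pos}--\ref{S:H1}.

\subsection*{Notation}
Implicit constants may depend on $\|u_0\|_{L^2}$; other dependencies appear as subscripts. Repeated spatial indices are summed. For dyadic $N$, the operators $P_{\le N}$, $P_{>N}$ and $P_N$ are the usual smooth Littlewood--Paley projections, with symbols in $[0,1]$, and $u_{\le N}:=P_{\le N}u$. On a slab $I\times\R^4$ we use
\[
S:=L^\infty_tL^2_x\cap L^2_tL^4_x,\qquad X:=L^4_tL^{8/3}_x,\qquad Y:=L^2_tL^{4/3}_x,\qquad\|v\|_Z:=\|\nabla v\|_{L^6_tL^{12/5}_x}.
\]
Finally, $F(z):=|z|^2z$ and $G(z):=|z|z$.

\section{Preliminaries}\label{S:pre}

\subsection{Well-posedness and stability}
By interpolation, the $S$ norm controls the norms of $X$, $L^3_{t,x}$ and $L^6_tL^{12/5}_x$. By Sobolev embedding, the $Z$ norm controls that of $L^6_{t,x}$. The endpoint Strichartz estimate \cite{KT} reads
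\[
\|v\|_{S(I)}\lesssim\|v(t_0)\|_{L^2}+\|(i\partial_t+\Delta)v\|_{Y(I)},\qquad t_0\in I.
\]
It also shows that $e^{-it\Delta}v(t)$ is Cauchy in $L^2$ as $t\to\sup I$ whenever the right side is finite. H\"older's inequality gives
\begin{equation}\label{holder}
\begin{aligned}
\|G(v)-G(z)\|_Y&\lesssim(\|v\|_X+\|z\|_X)\|v-z\|_X,\\
\|\nabla G(v)\|_Y&\lesssim\|v\|_X\|\nabla v\|_X,\\
\|\nabla[F(v)-F(z)]\|_Y&\lesssim(\|v\|_Z+\|z\|_Z)^2\|v-z\|_Z.
\end{aligned}
\end{equation}

\begin{proposition}[Local well-posedness, {\cite[Section~3]{TVZ}}]\label{LWP}
Each $u_0\in H^1$ gives a unique maximal-lifespan solution $u\in C_tH^1_x$ of \eqref{NLS}. It conserves mass and energy, and $u,\nabla u\in S(I)$ for every compact subinterval $I$ of the lifespan. If $T_+<\infty$, then $\|\nabla u\|_{S([0,T_+))}=\infty$.
\end{proposition}

\begin{theorem}[Pure powers, \cite{D1,D2}]\label{dodson}
Let $m,\eta>0$.
\begin{enumerate}[label=\rm(\roman*)]
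\item If $\|z_0\|_{L^2}\le m$, the solution of $(i\partial_t+\Delta)z=G(z)$ with data $z_0$ is global, and $\|z\|_{L^3_{t,x}(\R\times\R^4)}\le C(m)$.
\item If $E^c(z_0)\le\frac14K-\eta$ and $\|\nabla z_0\|_{L^2}^2<K$, the solution of $(i\partial_t+\Delta)z=-F(z)$ with data $z_0$ is global, and $\|z\|_{L^6_{t,x}(\R\times\R^4)}\le C(\eta)$.
\end{enumerate}
\end{theorem}

The uniformity of these bounds is part of what is proved there: see the functions $A(m)$ in \cite[Section~2]{D1} and $C(E)$ in \cite[Section~3]{D2} (arXiv numbering). We use the theorem through the following standard consequence.

\begin{lemma}[Stability]\label{stab}
Given $m,\eta>0$, there are positive constants $\eps_1,C_1$ depending on $m$, and $\eps_2,C_2$ depending on $\eta$, with the following properties. Let $I=[T,T']$ and $v\in C(I;H^1)$, with $v,\nabla v\in S(I)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $(i\partial_t+\Delta)v=G(v)+e$, $\|v(T)\|_{L^2}\le m$ and $\|e\|_{Y(I)}\le\eps_1$, then $\|v\|_{X(I)}\le C_1$.
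\item If $(i\partial_t+\Delta)v=-F(v)+e$, $E^c(v(T))\le\frac14K-\eta$, $\|\nabla v(T)\|_{L^2}^2<K$ and $\|\nabla e\|_{Y(I)}\le\eps_2$, then $\|v\|_{Z(I)}\le C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z$ solve the equation with $e=0$ and $z(T)=v(T)$. Theorem~\ref{dodson}, a subdivision of time and Strichartz give $\|z\|_{S(\R)}\lesssim_m1$. Split $I$ into $O_m(1)$ intervals $[t_k,t_{k+1}]$ on which $\|z\|_X$ is below a small absolute constant. By \eqref{holder}, the continuous function $D(t)=\|v-z\|_{S([t_k,t])}$ satisfies
\[
D(t)\le C\bigl(\|(v-z)(t_k)\|_{L^2}+\eps_1\bigr)+\tfrac12D(t)+CD(t)^2,\qquad t_k\le t\le t_{k+1}.
\]
For small $\eps_1$, continuity and induction on $k$ give $\|v-z\|_{S(I)}\lesssim_m\eps_1$. Part (ii) is the same, with $\|z\|_Z$, $\nabla(v-z)$ and $D^3$ in place of $\|z\|_X$, $v-z$ and $D^2$.
\end{proof}

\subsection{Variational analysis}
We write the sharp Sobolev inequality \cite{Aubin,Talenti} as
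\begin{equation}\label{sobolev}
\bigl(K\|g\|_{L^4}^4\bigr)^{1/2}\le\|\nabla g\|_{L^2}^2.
\end{equation}
Since $\sqrt{1-x}\ge1-\frac12x-\frac12x^2$ on $[0,1]$, it implies
\begin{equation}\label{lower}
\|\nabla g\|_{L^2}^2\ge K\bigl(1-\tfrac12\delta(g)-\tfrac12\delta(g)^2\bigr)\qtq{if}\delta(g)\ge0.
\end{equation}

\begin{lemma}\label{var}
For $t\in[0,T_+)$, both $u(t)$ and $|u(t)|$ belong to $\A$. Every $f\in\A$ satisfies $\|\nabla f\|_{L^2}^2<K$ and
\begin{equation}\label{varest}
\|f\|_{L^3}^3\le\tfrac34K\delta(f)^2,\qquad\int_{\{|f|\le\lambda\}}\bigl|\nabla|f|\bigr|^2\,dx\lesssim(1+\lambda)\delta(f)^2\quad(\lambda>0).
\end{equation}
\end{lemma}

\begin{proof}
The condition $E(f)\le\frac14K$ is equivalent to
\begin{equation}\label{upper}
\|\nabla f\|_{L^2}^2+\tfrac23\|f\|_{L^3}^3\le K\bigl(1-\tfrac12\delta(f)\bigr).
\end{equation}
This gives $\|\nabla f\|_{L^2}^2<K$ on $\A$. With \eqref{lower}, it gives the first bound in \eqref{varest} whenever $\delta(f)\ge0$. In particular $\delta(f)=0$ is impossible, as it would force $f=0$. Now $\delta(u_0)>0$ by \eqref{hyp} and \eqref{sobolev}, so $u(t)\in\A$ by continuity. Since $|\nabla|f||\le|\nabla f|$, the set $\A$ is closed under taking absolute values.

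For the last bound, assume $f\ge0$ and put $\delta=\delta(f)$ and $h=(f-\lambda)_+$. Then
\begin{equation}\label{trunc}
0\le f^4-h^4\le4\lambda f^3,
\end{equation}
so $\delta\le\delta(h)\le\delta+3\lambda\delta^2$. By \eqref{upper} for $f$ and \eqref{lower} for $h$,
\[
\int_{\{f\le\lambda\}}|\nabla f|^2\,dx=\|\nabla f\|_{L^2}^2-\|\nabla h\|_{L^2}^2\le\tfrac12K\bigl(\delta(h)-\delta+\delta(h)^2\bigr).
\]
This suffices if $\lambda\delta^2\le1$. Otherwise we bound the left side by $K$.
\end{proof}

\subsection{The interaction Morawetz identity}
The next lemma is the interaction identity of \cite{CKSTT}, with the terms involving the current collected into a square as in \cite{PV,GV}.

\begin{lemma}\label{morawetz}
Uniformly in $R>0$ and $0<T<T_+$,
\[
\int_0^T\!\!\int|u(t,y)|^2\,(Q_{a_R}-V_{a_R})\bigl[|u(t,\cdot+y)|\bigr]\,dy\,dt\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $f=|u|$, $\rho=f^2$ and $p=2\Im(\bar u\nabla u)$. Put $\xi=p/\rho$ where $\rho>0$ and $\xi=0$ elsewhere. Then $4\Re(\partial_k\bar u\,\partial_lu)=4\partial_kf\partial_lf+\rho\xi_k\xi_l$ almost everywhere, and the local conservation laws are
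\[
\partial_t\rho=-\partial_kp_k,\qquad
\partial_tp_k=\partial_k\bigl(\Delta\rho+f^4-\tfrac23f^3\bigr)-\partial_l\bigl(4\partial_kf\partial_lf+\rho\xi_k\xi_l\bigr).
\]
They hold in distributions by mollification, because locally in time $u$ and $\nabla u$ lie in $S$, while the nonlinearity and its gradient lie in $Y$. All derivatives of $a_R$ of positive order are bounded. Hence
\[
\mathcal I(t):=\iint\rho(t,y)\,\nabla a_R(x-y)\cdot p(t,x)\,dx\,dy
\]
satisfies
\begin{align*}
\mathcal I'&=\int\rho(y)\,(Q_{a_R}-V_{a_R})[f(\cdot+y)]\,dy\\
&\quad+\tfrac12\iint\rho(x)\rho(y)\,[\xi(x)-\xi(y)]\cdot D^2a_R(x-y)[\xi(x)-\xi(y)]\,dx\,dy,
\end{align*}
where we symmetrized the last term in $x$ and $y$. That term is nonnegative because $a_R$ is convex. Finally, $|\nabla a_R|\le1$ and Lemma~\ref{var} give $|\mathcal I|\le2K^{1/2}\|u_0\|_{L^2}^3$.
\end{proof}

\section{Positivity of the Morawetz form}\label{S:pos}

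Our aim here is Proposition~\ref{P1}. We use the Emden--Fowler variables
\[
r=|x|=e^\tau,\qquad\omega=x/r,\qquad v(\tau,\omega)=r\,h(x),
\]
and a dot denotes $\partial_\tau=r\partial_r$. Integrals involving $v$ are over $\R\times\mathbb S^3$, with measure $d\tau\,d\omega$. For functions $\alpha,\beta$ of $\tau$, let
\[
\T_{\alpha,\beta}(v):=\int\alpha\dot v^2+\beta\bigl(|\nabla_\omega v|^2+v^2\bigr)-\tfrac14(\ddot\alpha+\ddot\beta)v^2.
\]
Since $\|\nabla h\|_{L^2}^2=\T_{1,1}(v)$ and $\|h\|_{L^4}^4=\int v^4$, inequality \eqref{sobolev} becomes
\begin{equation}\label{cyl}
\Bigl(K\int v^4\Bigr)^{1/2}\le\T_{1,1}(v).
\end{equation}
We also need the elementary inequality
\begin{equation}\label{concave}
(1+x)^B\le1+Bx-\tfrac12B(1-B)\frac{x^2}{1+x}\qquad(x\ge0,\ 0\le B\le1).
\end{equation}
To see it, note that the right side minus the left vanishes to second order at $0$ and has second derivative $B(1-B)[(1+x)^{B-2}-(1+x)^{-3}]\ge0$.

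The Hessian of a radial weight is the sum of an angular part and an isotropic part. These are the cases $j=0$ and $j=1$ of the following lemma.

\begin{lemma}[Weighted inequality]\label{key}
Let $j\in\{0,1\}$. Let $w=w(\tau)$ be smooth and positive, and suppose that
\[
\Lambda_w:=\max\{\dot w^2/w^2,\ |\ddot w|/w\}
\]
is bounded. Let $h\in H^1$ be real, with $E^c(h)\le\frac14K$, $\delta(h)>0$ and
\begin{equation}\label{wnorm}
\int(1+w)\bigl(\dot v^2+|\nabla_\omega v|^2+v^2\bigr)<\infty.
\end{equation}
Then, with $c=\frac1{102}$,
\[
(3+j)\int wv^4\le4(1-c\,\delta(h))\,\mathcal R,\qtq{where}\mathcal R:=\T_{jw,w}(v)+\int_{\{\Lambda_w>0.28\}}\Lambda_w\,wv^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\Gamma=1.02$ and $B=2\Gamma/(3+j)$. We claim that for every $s>0$,
\begin{equation}\label{family}
\Bigl(K\int(1+sw)^\Gamma v^4\Bigr)^{1/2}\le\|\nabla h\|_{L^2}^2+sB\,\mathcal R.
\end{equation}
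This step uses only \eqref{wnorm}. The right side is continuous in that norm, so by truncation in $\tau$, mollification and Fatou's lemma we may assume $v\in C_c^\infty(\R\times\mathbb S^3)$.

Set $\mu=\frac14(1+j)B$ and $\nu=\frac12(1-j)B$, so that
\[
2\mu-\nu=jB,\qquad2\mu+\nu=B,\qquad4\mu+\nu=\Gamma.
\]
Let $\Psi=1+sw$. Apply \eqref{cyl} to $\Psi^\mu v$, regarded as a function of $(\tilde\tau,\omega)$ with $d\tilde\tau=\Psi^\nu d\tau$. After one integration by parts, this gives
\begin{equation}\label{changed}
\Bigl(K\int\Psi^\Gamma v^4\Bigr)^{1/2}\le\int\Psi^{jB}\dot v^2+\Psi^B\bigl(|\nabla_\omega v|^2+v^2\bigr)+Uv^2,
\end{equation}
where
\[
U=-\Psi^\mu\partial_\tau\bigl(\Psi^{-\nu}\partial_\tau\Psi^\mu\bigr)=-\mu\Psi^{jB-1}s\ddot w+\mu(1+\nu-\mu)\Psi^{jB-2}s^2\dot w^2.
\]
Since $0\le1-\Psi^{jB-1}\le sw/\Psi$ and $\Psi^{jB-2}\le1/\Psi$, we have
\[
U\le-\mu s\ddot w+\kappa\Lambda_w\frac{(sw)^2}{\Psi},\qquad\kappa:=\mu(2+\nu-\mu).
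\]
By \eqref{concave},
\[
\Psi^{jB}\le1+jBsw,\qquad\Psi^B\le1+Bsw-\tfrac12B(1-B)\frac{(sw)^2}{\Psi}.
\]
Therefore the right side of \eqref{changed} is at most
\[
\|\nabla h\|_{L^2}^2+sB\,\T_{jw,w}(v)+\int\bigl[\kappa\Lambda_w-\tfrac12B(1-B)\bigr]\frac{(sw)^2}{\Psi}v^2.
\]
The constants have the following exact values:
\[
\begin{array}{c|ccccc}
j&B&\mu&\nu&\kappa&\frac12B(1-B)\\\hline
0&0.68&0.17&0.34&0.3689&0.1088\\
1&0.51&0.255&0&0.444975&0.12495
\end{array}
\]
In both rows $0.28\,\kappa\le\frac12B(1-B)$ and $\kappa\le B$. So the last integrand is nonpositive where $\Lambda_w\le0.28$, and at most $sB\Lambda_wwv^2$ elsewhere. This proves \eqref{family}.

\medskip
\noindent\textbf{Step 2.} We choose $s$. We may assume $h\ne0$. Then $m:=\int v^4$ lies in $(0,K)$, and $m_w:=\int wv^4$ is positive and, by \eqref{family}, finite. Define $s>0$ by
\[
m\,(1+s\,m_w/m)^\Gamma=K.
\]
By Jensen's inequality, the left side of \eqref{family} is at least $K$. The condition $E^c(h)\le\frac14K$ says that $\|\nabla h\|_{L^2}^2\le\frac12(K+m)$. Hence
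\[
\tfrac12(K-m)\le sB\,\mathcal R.
\]
Next apply \eqref{concave} with exponent $1/\Gamma$ and $x=K/m-1$. Since $x/(1+x)=\delta(h)$ and $\frac12(1-1/\Gamma)=c$, we get
\[
s\,m_w=m\bigl[(K/m)^{1/\Gamma}-1\bigr]\le\Gamma^{-1}(K-m)(1-c\,\delta(h)).
\]
The last two displays give $\Gamma m_w\le2B(1-c\,\delta(h))\mathcal R$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
\textbf{Step 1.} We record the properties of the weight \eqref{weight}. It is convex, and
\[
\Delta a_R=3a_R^{-1}+R^2a_R^{-3},\qquad-\Delta^2a_R=3a_R^{-3}+6R^2a_R^{-5}+15R^4a_R^{-7}.
\]
Integrating in $R$, we obtain for $L\ge1$
\begin{equation}\label{abounds}
0<\Delta a\lesssim r^{-\gamma},\qquad\min\{r^{-2-\gamma},r^{-3}\}\lesssim-\Delta^2a\lesssim r^{-2}\Delta a.
\end{equation}
The radial and angular eigenvalues of $D^2a$ are $\alpha=\partial_r^2a=w_1$ and $\beta=r^{-1}\partial_ra=w_0+w_1$, where
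\[
w_0=\int_0^Lr^2a_R^{-3}R^{-\gamma}\,dR,\qquad w_1=\int_0^LR^2a_R^{-3}R^{-\gamma}\,dR.
\]
In particular, $\Delta a=\alpha+3\beta=3w_0+4w_1$.

There are constants $C_0,r_0>0$, independent of $L$, such that
\begin{equation}\label{Lambda}
\Lambda_{w_j}\le C_0\ \text{ everywhere},\qquad\Lambda_{w_j}\le0.28\ \text{ for }r\le r_0L.
\end{equation}
By scaling it is enough to check this for $L=1$. The first bound holds because the first two $\tau$-derivatives of each integrand are bounded by a constant times that integrand. For the second, write $\int_0^1=\int_0^\infty-\int_1^\infty$. The first term is a positive multiple of $r^{-\gamma}$, while the second and its first two $\tau$-derivatives are bounded for $r\le1$. So $\Lambda_{w_j}\to\gamma^2=0.2704$ as $r\to0$.

\medskip
\noindent\textbf{Step 2.} We express $Q_a$ on the cylinder. We have $r^2\partial_rh=\dot v-v$, and $r^2\Delta=\partial_\tau^2+2\partial_\tau$ on radial functions. Thus
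\[
Q_a[h]=\int4\alpha(\dot v-v)^2+4\beta|\nabla_\omega v|^2-\bigl[(\partial_\tau^2+2\partial_\tau)(\alpha+3\beta)\bigr]v^2.
\]
Integrate the cross term by parts. Since $\alpha=\beta+\dot\beta$, the coefficient of $v^2$ becomes
\[
4\alpha+2\dot\alpha-\ddot\alpha-6\dot\beta-3\ddot\beta=4\beta-\ddot\alpha-\ddot\beta.
\]
Hence
\begin{equation}\label{split}
Q_a[h]=4\T_{\alpha,\beta}(v)=4\T_{0,w_0}(v)+4\T_{w_1,w_1}(v).
\end{equation}
By density, this holds for all $h\in H^1$ satisfying \eqref{finite}.

\medskip
\noindent\textbf{Step 3.} We absorb the error terms using the defocusing nonlinearity. Let $h=(f-\frac1{12})_+$. By \eqref{trunc} and the definition of $h$,
\[
0\le f^4-h^4\le\tfrac13f^3\qtq{and}h^2\le12f^3.
\]
It follows that $E^c(h)\le E(f)\le\frac14K$ and $\delta(h)\ge\delta(f)>0$. Condition \eqref{wnorm} for $w_0$ and $w_1$ follows from \eqref{finite}, \eqref{abounds} and Hardy's inequality. Apply Lemma~\ref{key} with $w=w_j$ and sum over $j$. By \eqref{Lambda} and \eqref{split},
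\[
\int\Delta a\,h^4\,dx\le(1-c\,\delta(h))\,Q_a[h]+4C_0\int_{|x|>r_0L}\Delta a\,\frac{h^2}{|x|^2}\,dx.
\]
Fix $L$ so large that $48C_0(r_0L)^{-2}\le\frac13$. Then the last term is at most $\frac13\int\Delta a\,f^3\,dx$, and so
\[
V_a[f]\le\int\Delta a\,\bigl(h^4-\tfrac13f^3\bigr)\,dx\le(1-c\,\delta(h))\,Q_a[h].
\]
Finally, $0\le Q_a[h]\le Q_a[f]$, because $D^2a\ge0$ and $-\Delta^2a\ge0$.
\end{proof}

\section{Control of large amplitudes}\label{S:amp}

We now insert Proposition~\ref{P1} into the interaction identity.

\begin{proof}[Proof of Proposition~\ref{P2}]
Write $f=|u(t)|$, $\rho=f^2$ and $\delta=\delta(u(t))$.

\medskip
\noindent\textbf{Step 1.} We prove the a priori estimate
\begin{equation}\label{IM}
\int_0^{T_+}\delta\,\|\rho\|_{H^{-\sigma}}^2\,dt\lesssim1,\qquad\sigma:=1-\tfrac\gamma2=0.74.
\end{equation}
Integrate Lemma~\ref{morawetz} against $R^{-\gamma}\,dR$ over $(0,L)$. This replaces $a_R$ by $a$. Fubini's theorem applies by \eqref{abounds}, since the $H^1$ bound on $u$ controls $\||x|^{-\gamma}*\rho\|_{L^\infty}$ and $\int\rho\,(|x|^{-2-\gamma}*\rho)\,dx$ through Young's inequality.

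The kernels $|x|^{-\gamma}$ and $|x|^{-2-\gamma}$ belong to $L^1+L^\infty$. So for each $t$, the translate $f(\cdot+y)\in\A$ satisfies \eqref{finite} for almost every $y$. For such $y$, Proposition~\ref{P1} gives
\[
(Q_a-V_a)[f(\cdot+y)]\ge c\,\delta\,Q_a[f(\cdot+y)]\ge c\,\delta\int(-\Delta^2a)(x-y)\rho(x)\,dx.
\]
Therefore
\[
\int_0^{T_+}\delta\iint(-\Delta^2a)(x-y)\rho(x)\rho(y)\,dx\,dy\,dt\lesssim1.
\]
The kernel of $(1-\Delta)^{-\sigma}$ is $O(r^{2\sigma-4})=O(r^{-2-\gamma})$ near the origin and decays exponentially. By \eqref{abounds}, it is at most a multiple of $-\Delta^2a$, and \eqref{IM} follows.

\medskip
\noindent\textbf{Step 2.} We test $\rho$ against a truncation of $f$. This is a level-set version of the inequality $\int f^3\le\|f\|_{\dot H^1}\|f^2\|_{\dot H^{-1}}$ of Lions \cite{Lions}. For $\lambda\ge\lambda_0$, let
\[
g=\min\bigl\{(f-\tfrac\lambda2)_+,\tfrac\lambda2\bigr\}.
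\]
Then $g^2\le2\lambda^{-1}f^3$ and $|\nabla g|\le|\nabla f|\one_{\{f\le\lambda\}}$. By Lemma~\ref{var},
\[
\|g\|_{L^2}^2\lesssim\lambda^{-1}\delta^2,\qquad\|g\|_{H^1}^2\lesssim_{\lambda_0}\min\{1,\lambda\delta^2\}.
\]
Interpolating and using $\min\{1,x\}^\sigma\le x^{\sigma-1/2}$, we get
\[
\|g\|_{H^\sigma}^2\lesssim_{\lambda_0}(\lambda^{-1}\delta^2)^{1-\sigma}(\lambda\delta^2)^{\sigma-1/2}=\lambda^{-1/50}\delta.
\]
Since $g=\lambda/2$ where $f>\lambda$,
\[
\int_{\{\lambda<f\le2\lambda\}}f^3\,dx\le4\int g\rho\,dx\lesssim_{\lambda_0}\lambda^{-1/100}\,\delta^{1/2}\|\rho\|_{H^{-\sigma}}.
\]
Take the $L^2_t$ norm, apply \eqref{IM}, and sum over the heights $2^k\lambda$, $k\ge0$.
\end{proof}

\section{Scattering in \texorpdfstring{$L^2$}{L2}}\label{S:L2}

Next we compare the low frequencies of $u$ with the mass-critical flow.

\begin{proof}[Proof of Proposition~\ref{P3}]
Take $\eps_1,C_1$ from Lemma~\ref{stab} with $m=\|u_0\|_{L^2}$, and set $A=C_1+2$. We will find $T<T_+$ such that, for every $I=[T,T']\subset[T,T_+)$,
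\begin{equation}\label{boot}
\|u\|_{X(I)}\le A\quad\Longrightarrow\quad\|u\|_{X(I)}\le A-1.
\end{equation}
By continuity in $T'$, this gives $u\in X([0,T_+))$.

Assume $\|u\|_{X(I)}\le A$. Unless indicated otherwise, norms are taken over $I$, and constants do not depend on $I$. Put
\[
b(\lambda,T)=\bigl\||u|^3\one_{\{|u|>\lambda\}}\bigr\|_{L^2_tL^1_x([T,T_+)\times\R^4)}.
\]
Where $|u|\le\lambda$ we have $|F(u)|\le\lambda|u|^2$. For the remaining part of $F(u)$ we use Bernstein's inequality from $L^1$ to $L^{4/3}$. Thus, for every $\lambda>0$,
\begin{equation}\label{Fest}
\|P_{\le N}F(u)\|_Y\lesssim\lambda\|u\|_X^2+N\,b(\lambda,T).
\end{equation}

\noindent\textbf{Step 1.} We show that the high frequencies are small. Let $N\ge1$. Strichartz, \eqref{Fest} with $\lambda=N^{1/2}$, and Proposition~\ref{P2} give
\[
\|P_Nu\|_{L^2_tL^4_x}\lesssim1+\|G(u)\|_Y+\|P_NF(u)\|_Y\lesssim_AN^{1-1/200}.
\]
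Also $\|P_Nu\|_{L^\infty_tL^2_x}\lesssim N^{-1}$ by Lemma~\ref{var}. The $X$ norm is at most the geometric mean of these two norms. Summing over frequencies,
\begin{equation}\label{high}
\|P_{>N}u\|_X\lesssim_AN^{-1/400}.
\end{equation}

\noindent\textbf{Step 2.} The function $v=u_{\le N^2}$ solves $(i\partial_t+\Delta)v=G(v)+e$, with
\begin{align*}
e&=P_{\le N^2}[G(u)-G(u_{\le N})]+[G(u_{\le N})-G(v)]\\
&\quad-P_{>N^2}G(u_{\le N})-P_{\le N^2}F(u).
\end{align*}
We bound the first two terms by \eqref{holder} and \eqref{high}, and the fourth by \eqref{Fest}. For the third, Bernstein's inequality and \eqref{holder} give
\[
\|P_{>N^2}G(u_{\le N})\|_Y\lesssim N^{-2}\|u_{\le N}\|_X\|\nabla u_{\le N}\|_X\lesssim_AN^{-1}.
\]
Altogether,
\[
\|e\|_Y+\|u-v\|_X\lesssim_AN^{-1/400}+\lambda+N^2b(\lambda,T).
\]
By Proposition~\ref{P2}, $b(\lambda,T)\to0$ as $T\to T_+$ for each $\lambda>0$. Choose $N$ large, then $\lambda$ small, and then $T$ close to $T_+$, so that the left side is at most $\min\{\eps_1,1\}$. Lemma~\ref{stab}(i) gives $\|v\|_X\le C_1$, and \eqref{boot} follows.

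\medskip
\noindent\textbf{Step 3.} Since $u\in X([0,T_+))$, estimate \eqref{Fest} shows that $P_{\le N}[G(u)-F(u)]\in Y([0,T_+))$ for each $N$. Hence $e^{-it\Delta}u_{\le N}(t)$ converges in $L^2$ as $t\to T_+$. Because $\|P_{>N}u(t)\|_{L^2}\lesssim N^{-1}$ uniformly in $t$, so does $e^{-it\Delta}u(t)$.
\end{proof}

\section{Scattering in \texorpdfstring{$H^1$}{H1}}\label{S:H1}

It remains to subtract the outgoing wave and compare the rest with \eqref{cubic}.

\begin{proof}[Proof of Proposition~\ref{P4}]
Let $u_+$ be the $L^2$ limit of $e^{-it\Delta}u(t)$. Conservation of mass gives $u_+\ne0$. By Lemma~\ref{var}, the convergence also holds weakly in $H^1$, and $\|\nabla u_+\|_{L^2}^2\le K$. Define
\[
\ell(t)=e^{it\Delta}u_+,\qquad v=u-\ell,\qquad\eta=\tfrac18\|\nabla u_+\|_{L^2}^2>0.
\]

\noindent\textbf{Step 1.} We show that for $t$ close to $T_+$,
\begin{equation}\label{gap}
E^c(v(t))\le\tfrac14K-\eta\qtq{and}\|\nabla v(t)\|_{L^2}^2<K.
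\end{equation}
Weak convergence gives
\[
\|\nabla v(t)\|_{L^2}^2=\|\nabla u(t)\|_{L^2}^2-8\eta+o(1)\qtq{as}t\to T_+,
\]
which yields the second inequality. We also have
\[
\|u(t)\|_{L^4}^4-\|v(t)\|_{L^4}^4\le8\eta+o(1).
\]
Indeed, if $T_+=\infty$, then $\|\ell(t)\|_{L^4}\to0$ by the dispersive estimate and density, so the left side tends to $0$. If $T_+<\infty$, then $u(t)\to\ell(T_+)$ in $L^2$ and $\ell(t)\to\ell(T_+)$ in $L^4$. By the Brezis--Lieb lemma \cite{BL}, applied along almost everywhere convergent subsequences, the left side tends to
\[
\|\ell(T_+)\|_{L^4}^4\le K^{-1}\|\nabla u_+\|_{L^2}^4\le8\eta.
\]
Thus $E^c(v(t))\le E^c(u(t))-2\eta+o(1)$. Since $E^c(u(t))\le E(u_0)\le\frac14K$, we obtain \eqref{gap}.

\medskip
\noindent\textbf{Step 2.} The function $v$ solves
\[
(i\partial_t+\Delta)v=-F(v)+e,\qquad e=G(u)+F(v)-F(u).
\]
By Proposition~\ref{P3} and Strichartz,
\[
\theta(T):=\|u\|_{X([T,T_+))}+\|\ell\|_{Z([T,T_+))}\to0\qtq{as}T\to T_+.
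\]
Take $\eps_2,C_2$ from Lemma~\ref{stab}, and suppose that $\|v\|_{Z(I)}\le C_2+1$ on some $I=[T,T']\subset[T,T_+)$. By Strichartz and \eqref{holder},
\[
\|\nabla u\|_{S(I)}\lesssim1+(C_2+1+\theta(T))^3+\theta(T)\|\nabla u\|_{S(I)}.
\]
Once $\theta(T)$ is small, this and \eqref{holder} give
\begin{equation}\label{final}
\|\nabla u\|_{S(I)}\lesssim_{C_2}1\qtq{and}\|\nabla e\|_{Y(I)}\lesssim_{C_2}\theta(T).
\end{equation}
Fix $T$, independently of $T'$, so close to $T_+$ that \eqref{gap} holds at $T$ and the last bound is below $\eps_2$. Then Lemma~\ref{stab}(ii) improves our assumption to $\|v\|_{Z(I)}\le C_2$. By continuity, \eqref{final} holds for all $T'<T_+$. Hence $\nabla u\in S([0,T_+))$, and $T_+=\infty$ by Proposition~\ref{LWP}.

\medskip
\noindent\textbf{Step 3.} On $[0,\infty)$ we now have $u\in L^6_{t,x}$ by Sobolev embedding, and $u\in L^6_tL^{12/5}_x$ by interpolation between $X$ and $L^\infty_tL^2_x$. So $F(u)\in Y$ by H\"older's inequality. By \eqref{holder}, the functions $G(u)$, $\nabla G(u)$ and $\nabla F(u)$ also belong to $Y$. The Strichartz estimate then shows that $u\in S\subset L^3_{t,x}$ and that $e^{-it\Delta}u(t)$ converges in $H^1$. This proves Proposition~\ref{P4}, and with it Theorem~\ref{main}.
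\end{proof}

\end{document}
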